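\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\lmo}{\operatorname{lmo}}

\title{Optimal Stochastic Frank-Wolfe for Composite Convex Minimization,\\ with Sampled Constraints and without Strong Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stochastic semidefinite programs ask to minimize an expected loss, under affine constraints, over a set on which linear minimization is much cheaper than projection. Locatello, Yurtsever, Fercoq and Cevher gave a conditional gradient method for such problems with rates $\Oh(k^{-1/3})$ on the objective residual and $\Oh(k^{-5/12})$ on the feasibility gap, assuming that a dual solution exists. Later work reached $\Oh(k^{-1/2})$ when the constraints are known and $\Oh(k^{-1/4})$ when they are sampled. We give a one-sample method with the optimal rate $\Oh(k^{-1/2})$ for sampled constraints. We then remove the dual solution at no cost in the rate. Objective residual $\eps$ and feasibility gap $\delta$ can be reached with $\Oh(\sqrt{LD^2/\eps}+\sigma^2D^2/\eps^2)$ gradient samples, $\Oh(a^2D^2/\delta^2)$ constraint samples and $\Oh(LD^2/\eps+a^2D^2/\delta^2)$ linear minimizations, up to an additive squared logarithm in the last count. Here $L$ is the smoothness constant, $\sigma^2$ the variance, $D$ the diameter, and $a$ bounds the norms of the constraint maps. Apart from the additive term, all three counts are optimal for conditional-gradient-type methods.
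\end{abstract}

\section{Introduction}

We study the stochastic composite template
\begin{equation}\tag{P}\label{eq:P}
\underset{x\in\X}{\text{minimize}}\quad F(x):=f(x)+\E_\xi\, g_\xi(A_\xi x),\qquad f(x):=\E_\omega f(x,\omega),
\end{equation}
with the following ingredients:\\
$\triangleright$ $\X\subset\R^n$ is compact and convex, has diameter at most $D$, and contains a given point $x_0$;\\
$\triangleright$ $f$ is convex on $\X$ and has an $L$-Lipschitz gradient there;\\
$\triangleright$ $A_\xi:\R^n\to\R^d$ is a random linear map with $\norm{A_\xi}\le a$ almost surely;\\
$\triangleright$ $g_\xi$ is a random closed convex function with a cheap proximal operator.

There are two cases of interest.\\
(i) Each $g_\xi$ is $L_g$-Lipschitz, and $\E|g_\xi(0)|<\infty$.\\
(ii) Each $g_\xi$ is the indicator of a closed convex set $\K_\xi$. Then \eqref{eq:P} requires $A_\xi x\in\K_\xi$ almost surely, and the \emph{feasibility gap} is
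\[
\rho(x):=\big(\E_\xi\dist(A_\xi x,\K_\xi)^2\big)^{1/2}.
\]

When $\xi$ is deterministic, \eqref{eq:P} is the template of Locatello et al.\ \cite{locatello}, and $\rho(x)=\dist(Ax,\K)$. Their method, SHCGM, is a conditional gradient method (CGM) with one sample per iteration. It has rate $\Oh(k^{-1/3})$ on the objective. In case (ii) it has rate $\Oh(k^{-5/12})$ on feasibility, provided that a dual solution exists. We improve these guarantees as follows.
\begin{itemize}[leftmargin=*,itemsep=0pt]
\item[$\triangleright$] We give a CGM that uses one gradient sample, one sample of $\xi$ and one linear minimization per iteration. Under the hypotheses of \cite{locatello}, it has rate $\Oh(k^{-1/2})$ on both measures, even for random $\xi$ (Theorems~\ref{thm:lip} and~\ref{thm:dual}). For sampled constraints, the best previous projection-free sample complexity was $\Oh(\eps^{-4})$ \cite{vladarean,akhtar}. Ours is $\Oh(\eps^{-2})$.
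\item[$\triangleright$] Our main result, Theorem~\ref{thm:main}, assumes only that the problem is feasible. With $\Oh(k)$ calls to each oracle, up to an additive squared logarithm, it gives
\begin{equation}\label{eq:rates}
\E f(x)-f^\star=\Oh\Big(\frac{LD^2}{k}+\frac{\sigma D}{\sqrt k}\Big),\qquad \E\rho(x)=\Oh\Big(\frac{aD}{\sqrt k}\Big).
\end{equation}
The first bound does not involve the constraints, and the second does not involve the objective. To our knowledge this also improves on all published bounds for deterministic $\xi$.
\item[$\triangleright$] We bound the calls to the three oracles separately, and each bound has a matching lower bound (Theorem~\ref{thm:lower} and the paragraph that follows it).
\end{itemize}

\subsection{Motivation: Semidefinite Programs with Many Constraints}

Let $\X=\{X\succeq0:\operatorname{tr}X\le1\}$. Linear minimization over $\X$ needs one extreme eigenvector, whereas projection may need all of them. Relaxations of clustering and sparsest cut have quadratically or cubically many affine constraints, so it pays to sample the constraints as well as the data \cite{vladarean}.

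\paragraph{Example: No dual solution.} Over $2\times2$ matrices in $\X$, minimize $X_{12}$ subject to $X_{11}=0$. The optimal value is $0$, but a violation $t$ allows the value $-\sqrt{t(1-t)}$. Hence no Lagrange multiplier exists. With sampled constraints, even strict feasibility does not help. Minimize $-x$ over $[-1,1]$ subject to $x\le\xi$, with $\xi$ uniform on $[0,1]$. A point $x>0$ gains $x$ in the objective and has $\rho(x)=(x^3/3)^{1/2}$, so there is no square-integrable multiplier.

\subsection{Notation and Preliminaries}

Norms are Euclidean, $t_+=\max\{t,0\}$, and $W_l=l(l+1)/2$. We take $a,D>0$ and write $\mathcal B\supset\X$ for the ball of radius $D$ around $x_0$.

\textbf{Solution.} We assume that \eqref{eq:P} is feasible. We fix a solution $x^\star$ and put $F^\star=F(x^\star)$ and $f^\star=f(x^\star)$.

\textbf{Oracles.} The linear minimization oracle returns a point $\lmo(y)\in\arg\min_{x\in\X}\ip yx$. The stochastic first-order oracle (sfo) returns $\nabla f(x,\omega)$ for a fresh $\omega$, and we call it only at points of $\X$. A \emph{constraint sample} is a fresh pair $(A_\xi,g_\xi)$. All draws are independent.

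\textbf{Assumption (Bounded variance).} For every $x\in\X$,
\[
\E_\omega\nabla f(x,\omega)=\nabla f(x)\qquad\text{and}\qquad \E_\omega\norm{\nabla f(x,\omega)-\nabla f(x)}^2\le\sigma^2 .
\]
The individual functions $f(\cdot,\omega)$ need not be convex or smooth.

\section{Split Sliding CGM}

\subsection{A One-Sample Method}

Algorithm~\ref{alg:one} calls the lmo on the sum of two directions. The first, $d_i+\gamma_j(z_{i-1}-c_j)$, accounts for $f$. It comes from conditional gradient sliding \cite{lanzhou}, with the gradient estimate refined during the inner loop. The second, $\kappa q$, accounts for the composite term. An auxiliary point $u$ takes stochastic gradient steps on the smoothed $g_\xi$, and $q$ accumulates the discrepancy between the lmo answers and the auxiliary points, as in \cite{asgari}. The samples of $\xi$ thus reach the lmo only through $q$.

\begin{algorithm}[ht]
\caption{Split sliding CGM}\label{alg:one}
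\begin{algorithmic}
\STATE \textbf{Input:} integers $1\le N\le m$ and $1\le b\le m$; reals $\gamma,\beta>0$
\STATE $T=Nm$, \ $\kappa=a^2/\beta$, \ $c_1=u=x_0$, \ $q=0$
\FOR{$j=1,\dots,N$}
\STATE $\alpha_j=2/(j+1)$, \ $\gamma_j=\gamma/j$, \ $p_j=(1-\alpha_j)x_{j-1}+\alpha_jc_j$, \ $z_0=c_j$, \ $d_0=0$
\FOR{$i=1,\dots,m$}
\STATE $\eta_i=2/(i+1)$, \ $w=ij/(W_mW_N)$, \ $\tau=wT/8$
\STATE if $i\le b$, draw $\omega$ and set $d_i=(1-\eta_i)d_{i-1}+\eta_i\nabla f(p_j,\omega)$; otherwise $d_i=d_{i-1}$
\STATE $s_i=\lmo\big(d_i+\gamma_j(z_{i-1}-c_j)+\kappa q\big)$, \ $z_i=z_{i-1}+\eta_i(s_i-z_{i-1})$
\STATE $v=\operatorname{proj}_{\mathcal B}(u+\tau q)$, \ then $q\leftarrow q+w(s_i-v)$
\STATE draw $\xi$ and set $u\leftarrow v-\tau a^{-2}A_\xi^\top\big(A_\xi v-\prox_{\beta g_\xi}(A_\xi v)\big)$
\ENDFOR
\STATE $\hat z_j=z_m$, \ $x_j=(1-\alpha_j)x_{j-1}+\alpha_j\hat z_j$, \ $c_{j+1}=\frac12c_j+\frac1{2W_m}\sum_{i=1}^m i\,z_{i-1}$
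\ENDFOR
\STATE \textbf{Output:} $x_N$
\end{algorithmic}
\end{algorithm}

The method stores a fixed number of vectors and discards each sample after one use. In the next two theorems we take
\[
N=m=b,\qquad k=N^2,\qquad \gamma\ge4L,\qquad \beta=\beta_0/\sqrt k,
\]
with any $\beta_0>0$. There are then $k$ iterations, and each calls every oracle once. Define
\[
\mathcal E_k:=\frac{6\gamma D^2}{k}+\frac{6\sigma^2}{\gamma}+\frac{12a^2D^2}{\beta_0\sqrt k}.
\]
For $\gamma=4L+\sigma\sqrt k/D$ we have $\mathcal E_k\le24LD^2/k+12(\sigma D+a^2D^2/\beta_0)/\sqrt k$.

\begin{theorem}[Lipschitz-continuous regularizer]\label{thm:lip}
In case (i), Algorithm~\ref{alg:one} satisfies
\[
\E F(x_N)-F^\star\le\mathcal E_k+\beta_0L_g^2/\sqrt k .
\]
With the above $\gamma$ and $\beta_0=aD/L_g$, the bound is $\Oh\big(LD^2/k+(\sigma+aL_g)D/\sqrt k\big)$.
\end{theorem}

\textit{Proof sketch.} For an arbitrary sequence of points $s_i\in\X$, the regret of the first direction bounds the error in $f$ (Lemma~\ref{lem:f}). The regret of the second bounds the error in the smoothed composite term (Lemma~\ref{lem:g}). The lmo makes the sum of the two regrets nonpositive. Details are in Appendix~\ref{app:rate}.\hfill$\square$

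\medskip
\textbf{Assumption (Dual solution; Theorem~\ref{thm:dual} only).} There is $\Lambda\ge0$ such that
\begin{equation}\label{eq:dual}
f(x)\ge f^\star-\Lambda\rho(x)\qquad\text{for all }x\in\X .
\end{equation}
A dual solution $y^\star$, as assumed in \cite{locatello}, gives \eqref{eq:dual} with $\Lambda=\norm{y^\star}$. For random $\xi$, a square-integrable multiplier gives it with $\Lambda^2=\E\norm{y^\star_\xi}^2$.

\begin{theorem}[Affine constraints]\label{thm:dual}
In case (ii), under \eqref{eq:dual}, Algorithm~\ref{alg:one} satisfies
\[
-\Lambda\,\E\rho(x_N)\le\E f(x_N)-f^\star\le\mathcal E_k,\qquad
\big(\E\rho(x_N)^2\big)^{1/2}\le\frac{4\beta_0\Lambda}{\sqrt k}+\frac{2\sqrt{\beta_0\mathcal E_k}}{k^{1/4}} .
\]
With the above $\gamma$, all these bounds are $\Oh(k^{-1/2})$.
\end{theorem}

\textbf{Remark (Parameters).} The constants $L$, $\sigma$ and $\Lambda$ need not be known. Any choice $\gamma=\gamma_0\sqrt k$ gives the rate $\Oh(k^{-1/2})$ once $\gamma_0\sqrt k\ge4L$. Running $N=1,2,4,\dots$ in turn removes the need to fix $k$ and costs a constant factor.

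\textbf{Remark (Inexact oracles).} If each lmo call has additive error at most $\vartheta$, the same proof gives both theorems with $\mathcal E_k+\vartheta$ in place of $\mathcal E_k$.

\subsection{Choosing the Penalty without a Dual Solution}

In case (ii), Algorithm~\ref{alg:one} approximately minimizes a penalized objective $f+P\rho^2$. A small $P$ leaves a large violation, and a large $P$ spoils the objective bound. A suitable $P$ is proportional to $\delta^{-2}$ times the amount that $f$ gains when the constraints are relaxed by about $\delta$. Algorithm~\ref{alg:two} measures this gain on a stored sample of constraints.

It uses a routine $\textsc{Slide}(r)$, defined in Appendix~\ref{app:slide}, which approximately minimizes $f$ subject to an empirical violation of at most $r$. The points found by this routine may overfit the stored sample. We therefore keep only the number $P$ and compute the output from fresh samples.

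\begin{algorithm}[ht]
\caption{Split sliding CGM with a measured penalty}\label{alg:two}
\begin{algorithmic}[1]
\STATE Given $\eps,\delta>0$, set $N=1+\lfloor2D\sqrt{L/\eps}\rfloor$, \ $\gamma=N^2\eps/D^2$, \ $B=1+\lfloor\sigma^2D^2/(N\eps^2)\rfloor$, \ $M=\lceil a^2D^2/\delta^2\rceil$, \ $m=N+\lceil M/N\rceil$, \ $T=Nm$.
\STATE Draw and store $\xi_1,\dots,\xi_M$. Let $\hat\rho(x)^2=\frac1M\sum_l\dist(A_{\xi_l}x,\K_{\xi_l})^2$.
\STATE Compute $x'=\textsc{Slide}(0)$ and $x''=\textsc{Slide}(4\delta)$.
\STATE For $l=1,\dots,N$, let $\bar d_l$ be the mean of $B$ sfo answers at $x'+\frac lN(x''-x')$. Set
\[
\hat\Gamma=\max_{0\le i\le N}\frac1N\sum_{l=1}^i\ip{\bar d_l}{x'-x''},\qquad P=\frac{\hat\Gamma+\eps}{800\,\delta^2}.
\]
\STATE Return the output of Algorithm~\ref{alg:one} with parameters $N$, $m$, $\gamma$, $b=\min\{B,m\}$ and $\beta=M/(4PT)$. In this run, replace each gradient sample by the mean of $\lceil B/m\rceil$ sfo answers. At each iteration, draw a fresh constraint with probability $M/T$, and otherwise use the vacuous constraint $A=0$, $\K=\{0\}$.
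\end{algorithmic}
\end{algorithm}

\begin{theorem}[Affine constraints, no dual solution]\label{thm:main}
In case (ii), for all $\eps,\delta>0$, Algorithm~\ref{alg:two} returns $x\in\X$ with
\[
\E f(x)-f^\star\le13\eps,\qquad\E\rho(x)\le C\delta,
\]
where $C$ is an absolute constant. With $G_f=\max_\X\norm{\nabla f}$, the expected numbers of oracle calls are
\begin{align*}
\text{sfo:}&\quad\Oh\big(1+\sqrt{LD^2/\eps}+\sigma^2D^2/\eps^2\big),\\
\text{constraint samples:}&\quad\Oh\big(1+a^2D^2/\delta^2\big),\\
\text{lmo:}&\quad\Oh\big(LD^2/\eps+a^2D^2/\delta^2+\log^2(2+G_fD/\eps)\big).
\end{align*}
If $\xi$ is deterministic, the point $x'$ already satisfies $\E(f(x')-f^\star)_+\le6\eps$ and $\dist(Ax',\K)\le3\delta$ surely.
\end{theorem}

\textit{Proof sketch.} There are four steps, carried out in Appendix~\ref{app:main}.\\
(i) A bisection on the multiplier that keeps all past lmo answers solves one constrained proximal step. Its logarithmic cost is additive rather than multiplicative (Lemma~\ref{lem:two}).\\
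(ii) Sliding with these steps solves the empirical problems (Lemma~\ref{lem:slide}).\\
(iii) The optimality conditions of the relaxed population problem involve a single point, so they hold approximately for the stored sample (Lemma~\ref{lem:cert}).\\
(iv) Hence $P$ is large enough to enforce feasibility, and small enough that the gain from relaxation pays for the error of the final run.\hfill$\square$

\medskip
\textbf{Remark (Comparison to baseline).} Taking $\eps=LD^2/k+\sigma D/\sqrt k$ and $\delta=aD/\sqrt k$ gives \eqref{eq:rates}. With exact gradients, the objective bound is $\Oh(1/k)$. If a dual solution happens to exist, \eqref{eq:dual} supplies the lower bound $-\Lambda\,\E\rho(x)$ on the residual, as in \cite{locatello}.

\textbf{Remark (Cost).} Theorem~\ref{thm:main} counts oracle calls. The routine \textsc{Slide} reuses the stored constraints and solves convex problems over the hull of past lmo answers, so it is much heavier than Algorithm~\ref{alg:one}. We have not optimized the constant $C$.

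\subsection{Lower Bounds}

A method is \emph{of CGM type} if its output is a convex combination of $x_0$ and lmo answers. Both of our algorithms are of this type.

\begin{theorem}\label{thm:lower}
Let $k\ge1$ be an integer, and allow randomized methods.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Consider a method of CGM type that makes at most $k$ lmo calls in expectation. On one instance it has $\E f(x)-f^\star\ge LD^2/(48k)$, and on another it has $\E\rho(x)\ge aD/(7\sqrt k)$. Both instances have $\sigma=0$ and deterministic $\xi$.
\item Any method that draws at most $k$ constraint samples in expectation has $\E\rho(x)\ge aD/(16\sqrt k)$ on some instance.
\end{enumerate}
\end{theorem}

Part (a) is the sparsity argument of \cite{jaggi,lanlower}. It is also classical that $\Omega(\sqrt{LD^2/\eps}+\sigma^2D^2/\eps^2)$ sfo calls are needed on a high-dimensional ball with no constraints \cite{ny,woodworth}. Thus, for small $\eps$ and $\delta$, each count in Theorem~\ref{thm:main} is optimal up to a constant factor, except for the additive $\log^2$ term. That term is of lower order once $LD^2/\eps+a^2D^2/\delta^2\ge\log^2(2+G_fD/\eps)$.

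\section{Related Works}

CGM originates with Frank and Wolfe \cite{fw}; see Jaggi \cite{jaggi} for the modern analysis. Yurtsever et al.\ \cite{yurtsever} combined it with smoothing \cite{nesterov} and obtained the rate $\Oh(k^{-1/2})$ for deterministic problems with affine constraints. SHCGM \cite{locatello} is the stochastic version of that method.

For known constraints and a dual solution, the exponent $1/2$ is not new. Akhtar and Rajawat \cite{akhtar} reach it with a momentum estimator that evaluates each sample at two points. Asgari and Neely \cite{asgari} reach it for nonsmooth functional constraints, using subgradients outside $\X$ and exact constraint values. It can also be obtained by applying stochastic sliding \cite{lanzhou} to the smoothed problem. In these results the objective bound depends on the constraints, and the feasibility bound depends on the multiplier.

Sampled constraints were brought to CGM by Vladarean et al.\ \cite{vladarean}, whose methods need $\Oh(\eps^{-6})$ or $\Oh(\eps^{-4})$ samples. The one-sample method of \cite{akhtar} needs $\Oh(\eps^{-4})$. Dresdner et al.\ \cite{dresdner} treat finite sums by storing information for each term. With projections onto $\X$ and a dual solution, Fercoq et al.\ \cite{fercoq} obtain $\Oh(\log k/\sqrt k)$. We borrow their idea of absorbing the variance of the penalty gradient into a negative term of the smoothing inequality. Our update of $u$ is a random feasibility step in the spirit of \cite{nedic}.

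Without a multiplier, the level method of Cheng et al.\ \cite{cheng} needs $\Oh(\eps^{-2}\log(1/\eps))$ lmo calls and exact data. Case (ii) can also be viewed as a bilevel problem with lower level $\rho^2$. The bilevel methods of \cite{jiang,cao} minimize linear functions over $\X$ intersected with a halfspace, and the general stochastic bound of \cite{cao} gives $\tilde\Oh(\delta^{-4})$ samples for our problem. From \cite{jiang} we take the idea of imposing, at each step, a constraint that the solution satisfies. The lower-bound update in Lemma~\ref{lem:two} follows level methods \cite{lnn,cheng}. The use of separate points for averaging and for the proximal center follows \cite{lansliding}. All our upper bounds are dimension-free; for logarithmic lmo complexity in fixed dimension, see \cite{halbey}.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
Method & Sampled constraints & Needs a multiplier & Samples & lmo calls\\
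\midrule
SHCGM \cite{locatello} & No & Yes & $\eps^{-3}$ & $\eps^{-3}$\\
MOST-FW \cite{akhtar}; \cite{asgari} & No & Yes & $\eps^{-2}$ & $\eps^{-2}$\\
LCG \cite{cheng} & No & No & exact data & $\eps^{-2}\log(1/\eps)$\\
H-1SFW \cite{vladarean} & Yes & Yes & $\eps^{-6}$ & $\eps^{-6}$\\
H-SPIDER-FW \cite{vladarean} & Yes & Yes & $\eps^{-4}$ & $\eps^{-2}$\\
MOST-FW$^+$ \cite{akhtar} & Yes & Yes & $\eps^{-4}$ & $\eps^{-4}$\\
\textbf{Algorithm~\ref{alg:one}} & Yes & Yes & $\eps^{-2}$ & $\eps^{-2}$\\
\textbf{Algorithm~\ref{alg:two}} & Yes & No & $\eps^{-2}$ & $\eps^{-2}$\\
\bottomrule
\end{tabular}
\caption{Order of the cost of reaching objective residual and feasibility gap $\eps$.}
\end{table}

\section{Conclusions}

For conditional-gradient-type methods, a stochastic problem with affine constraints costs about as much as minimizing its objective alone plus satisfying its constraints alone. This holds when the constraints are sampled and no dual solution exists. We leave two questions open. The first is the best possible additive term in the lmo count. The second is whether Theorem~\ref{thm:main} can be attained with the memory and per-iteration cost of Algorithm~\ref{alg:one}.

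\appendix

\section{A Review of Smoothing}

For a proper closed convex function $g$ and $\beta>0$, the Moreau envelope is the convex function
\[
g_\beta(z)=\min_r\Big\{g(r)+\frac{\norm{z-r}^2}{2\beta}\Big\}=\max_y\Big\{\ip yz-g^*(y)-\frac\beta2\norm y^2\Big\}.
\]
The maximum is attained at $y=(z-\prox_{\beta g}(z))/\beta$. We always have $g_\beta\le g$. If $g$ is $L_g$-Lipschitz, then $g\le g_\beta+\beta L_g^2/2$. If $g$ is the indicator of $\K$, then $g_\beta=\dist(\cdot,\K)^2/(2\beta)$.

Using the maximizer $y$ for $g_\beta(z)$ as a candidate in the maximum that defines $g_{\beta/2}(z')$ gives
\begin{equation}\label{eq:E1}
\ip y{z-z'}\ge g_\beta(z)-g_{\beta/2}(z')+\tfrac\beta4\norm y^2\qquad\text{for all }z'.
\end{equation}
Let $\G_\beta(x)=\E_\xi(g_\xi)_\beta(A_\xi x)$ for $x\in\R^n$. The minimum formula, together with $\norm{z-r}^2\le2\norm{z-z'}^2+2\norm{z'-r}^2$, gives
\begin{equation}\label{eq:E2}
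\G_{2\beta}(x)\le\G_\beta(v)+\frac{a^2}{2\beta}\norm{x-v}^2\qquad\text{for all }x,v.
\end{equation}

\section{Convergence Rate}\label{app:rate}

Throughout this appendix, $x^\circ$ is an arbitrary fixed point of $\X$. The first lemma is the standard estimate for accelerated averaging.

\begin{lemma}\label{lem:outer}
Let $c_j,\hat z_j\in\X$ be arbitrary, and define $\alpha_j,p_j,x_j$ as in Algorithm~\ref{alg:one}. Then
\[
W_N\big(f(x_N)-f(x^\circ)\big)\le\sum_{j=1}^N\Big(j\ip{\nabla f(p_j)}{\hat z_j-x^\circ}+L\norm{\hat z_j-c_j}^2\Big).
\]
\end{lemma}
\begin{proof}
We have $x_j-p_j=\alpha_j(\hat z_j-c_j)$. Smoothness and convexity give
\[
f(x_j)\le(1-\alpha_j)f(x_{j-1})+\alpha_j\big(f(x^\circ)+\ip{\nabla f(p_j)}{\hat z_j-x^\circ}\big)+\tfrac{L\alpha_j^2}2\norm{\hat z_j-c_j}^2 .
\]
Multiply by $W_j$ and sum, using $W_j(1-\alpha_j)=W_{j-1}$, $W_j\alpha_j=j$ and $W_j\alpha_j^2\le2$.
\end{proof}

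Below, $\sum_{j,i}$ runs over the $T$ iterations of Algorithm~\ref{alg:one}, and $q$ denotes the value passed to the lmo. The weights satisfy $\sum_{j,i}w=1$ and $w\le4/T$, so $\tau\le1/2$. Also $x_N=\sum_{j,i}ws_i$.

\begin{lemma}\label{lem:f}
If $\gamma\ge4L$, then
\[
\E\sum_{j,i}w\ip{d_i+\gamma_j(z_{i-1}-c_j)}{s_i-x^\circ}\ge\E f(x_N)-f(x^\circ)-\frac{6\gamma D^2}{N^2}-\frac{6N\sigma^2}{\gamma b}.
\]
\end{lemma}
\begin{proof}
Fix $j$ and condition on the history before epoch $j$. Put
\[
h_i=z_i-c_j,\qquad e_i=d_i-\nabla f(p_j),\qquad S=\frac1{W_m}\sum_ii\norm{h_{i-1}}^2,\qquad\bar h=\frac1{W_m}\sum_ii\,h_{i-1}.
\]
Then $W_ih_i-W_{i-1}h_{i-1}=i(s_i-c_j)$ and $\norm{\bar h}^2\le S$.

\emph{The quadratic term.} Expanding $h_i=h_{i-1}+\eta_i(s_i-z_{i-1})$ gives
\[
W_i\norm{h_i}^2=(W_{i-1}-i)\norm{h_{i-1}}^2+2i\ip{h_{i-1}}{s_i-c_j}+i\eta_i\norm{s_i-z_{i-1}}^2,
\]
where the last term is at most $2D^2$. Since $c_{j+1}=c_j+\bar h/2$,
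\[
\ip{\bar h}{c_j-x^\circ}\ge\Delta_j-S/4,\qquad\text{where }\Delta_j:=\norm{c_{j+1}-x^\circ}^2-\norm{c_j-x^\circ}^2 .
\]
Summing the identity over $i$ and adding this inequality, we get
\begin{equation}\label{eq:quad}
\frac1{W_m}\sum_ii\ip{h_{i-1}}{s_i-x^\circ}\ge\frac12\norm{h_m}^2+\frac S4+\Delta_j-\frac{2D^2}{m+1}.
\end{equation}

\emph{The noise term.} For $i\le b$ we have $e_i=W_i^{-1}\sum_{l\le i}l\zeta_l$, where $\zeta_l$ is the error of the $l$-th gradient sample. Hence $\E e_i=0$ and $\E\norm{e_i}^2\le2\sigma^2/(i+1)$. For $i>b$ we have $e_i=e_b$. In particular, $\E\ip{e_i}{c_j-x^\circ}=0$ for all $i$. Summation by parts gives
\[
\sum_ii\ip{e_i}{s_i-c_j}=W_m\ip{e_m}{h_m}-\sum_{i=2}^bW_{i-1}\eta_i\ip{\zeta_i-e_{i-1}}{h_{i-1}} .
\]
Here $\E\ip{\zeta_i}{h_{i-1}}=0$ and $W_{i-1}\eta_i\le i$. Apply $|\ip eh|\le\gamma_j\norm h^2/4+\norm e^2/\gamma_j$ to the remaining products. Since $i\,\E\norm{e_{i-1}}^2\le2\sigma^2$ for $2\le i\le b$, and $2b/W_m\le4/(b+1)$, we obtain
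\begin{equation}\label{eq:noise}
\E\,\frac1{W_m}\sum_ii\ip{e_i}{s_i-x^\circ}\ge-\frac{\gamma_j}4\E\big(\norm{h_m}^2+S\big)-\frac{6\sigma^2}{\gamma_j(b+1)}.
\end{equation}

Add $\gamma_j$ times \eqref{eq:quad} to \eqref{eq:noise}, and use $W_m^{-1}\sum_ii\,s_i=\hat z_j$. After multiplication by $j$, this reads
\begin{multline*}
\E\,\frac j{W_m}\sum_ii\ip{d_i+\gamma_jh_{i-1}}{s_i-x^\circ}\\
\ge\E\Big[j\ip{\nabla f(p_j)}{\hat z_j-x^\circ}+\frac\gamma4\norm{\hat z_j-c_j}^2+\gamma\Delta_j\Big]-\frac{2\gamma D^2}{m+1}-\frac{6j^2\sigma^2}{\gamma b}.
\end{multline*}
Sum over $j$, divide by $W_N$ and apply Lemma~\ref{lem:outer}. The claim follows from $\sum_j\Delta_j\ge-D^2$, $m\ge N$ and $\sum_jj^2\le NW_N$.
\end{proof}

\begin{lemma}\label{lem:g}
We have
\[
\E\sum_{j,i}w\kappa\ip q{s_i-x^\circ}\ge\E\,\G_{2\beta}(x_N)-\G_{\beta/2}(x^\circ)-\frac{12a^2D^2}{\beta T}.
\]
\end{lemma}
\begin{proof}
Consider one iteration. Let $u^+,q^+$ be the updated values of $u,q$, and let $\mu=8\kappa/T$, so that $\mu\tau=\kappa w$. Since $\norm{s_i-v}\le2D$,
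\[
w\kappa\ip q{s_i-v}\ge\tfrac\kappa2\big(\norm{q^+}^2-\norm q^2\big)-2\kappa w^2D^2 .
\]
Since $x^\circ\in\mathcal B$, the projection that defines $v$ gives $\tau\ip q{v-x^\circ}\ge\ip{v-u}{v-x^\circ}$. Therefore
\[
w\kappa\ip q{v-x^\circ}\ge\tfrac\mu2\big(\norm{v-x^\circ}^2-\norm{u-x^\circ}^2\big).
\]
Let $y=(A_\xi v-\prox_{\beta g_\xi}(A_\xi v))/\beta$, so that $u^+=v-(\tau/\kappa)A_\xi^\top y$. By $\norm{A_\xi}\le a$, $\tau\le1/2$ and \eqref{eq:E1},
\begin{align*}
\tfrac\mu2\big(\norm{v-x^\circ}^2-\norm{u^+-x^\circ}^2\big)&\ge w\Big(\ip y{A_\xi(v-x^\circ)}-\tfrac{\tau\beta}2\norm y^2\Big)\\
&\ge w\big((g_\xi)_\beta(A_\xi v)-(g_\xi)_{\beta/2}(A_\xi x^\circ)\big).
\end{align*}
Add the three inequalities and sum over all iterations. The final value of $q$ is $x_N-\bar v$, where $\bar v=\sum_{j,i}wv$. Each $\xi$ is independent of the corresponding $v$, the function $\G_\beta$ is convex, and $\sum_{j,i}w^2\le4/T$. So the left side of the lemma is at least
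\[
\E\Big[\G_\beta(\bar v)+\frac\kappa2\norm{x_N-\bar v}^2\Big]-\G_{\beta/2}(x^\circ)-\frac{8\kappa D^2}T-\frac{\mu D^2}2 .
\]
Now apply \eqref{eq:E2}.
\end{proof}

By the definition of $s_i$, the left sides of Lemmas~\ref{lem:f} and~\ref{lem:g} have a nonpositive sum. This proves the following bound on the smoothed objective.

\begin{proposition}\label{prop:gap}
If $\gamma\ge4L$, then for every $x^\circ\in\X$,
\[
\E\big[f(x_N)+\G_{2\beta}(x_N)\big]\le f(x^\circ)+\G_{\beta/2}(x^\circ)+\frac{6\gamma D^2}{N^2}+\frac{6N\sigma^2}{\gamma b}+\frac{12a^2D^2}{\beta T}.
\]
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:lip} and~\ref{thm:dual}]
With $x^\circ=x^\star$, the right side of Proposition~\ref{prop:gap} is at most $F^\star+\mathcal E_k$. In case (i) we have $F\le f+\G_{2\beta}+\beta L_g^2$, which gives Theorem~\ref{thm:lip}.

In case (ii), put $U^2=\E\rho(x_N)^2$. The proposition gives $\E f(x_N)-f^\star+U^2/(4\beta)\le\mathcal E_k$. This and \eqref{eq:dual} give the two objective bounds. They also give $U^2\le4\beta\Lambda U+4\beta\mathcal E_k$, so $U\le4\beta\Lambda+2\sqrt{\beta\mathcal E_k}$.
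\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

The parameters of Algorithm~\ref{alg:two} satisfy
\begin{equation}\label{eq:par}
\gamma\ge4L,\qquad\frac{\gamma D^2}{N^2}=\eps,\qquad\frac{\sigma^2D^2}{NB}\le\eps^2,\qquad\frac{a^2D^2}M\le\delta^2,\qquad m\ge N,\qquad T\ge M .
\end{equation}
Almost surely, $x^\star$ satisfies the stored constraints. Hence $\hat\rho(x^\star)=0$, and both $\rho$ and $\hat\rho$ are at most $aD$ on $\X$. Both functions are convex.

\subsection{One Constrained Step}

\begin{lemma}\label{lem:two}
Let $\varphi_0,\varphi_1$ be known convex functions with $D^{-2}$-Lipschitz gradients, and let $\varphi_0$ be $D^{-2}$-strongly convex. Suppose that $\mathcal F=\{x\in\X:\varphi_1(x)\le0\}$ is nonempty, that $\max_\X\varphi_0-\min_\X\varphi_0\le R$, and that $\varphi_1\ge-R$ on $\X$. For every integer $m\ge1$, at most $12m+\log_2(2+R)$ lmo calls suffice to find $z,c\in\X$ with
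\[
\varphi_1(z)\le\frac1m\qquad\text{and}\qquad\varphi_0(z)+\frac{\norm{x-c}^2}{2D^2}\le\varphi_0(x)+\frac1m\quad\text{for all }x\in\mathcal F .
\]
The value of $R$ need not be known.
\end{lemma}
\begin{proof}
We maintain a polytope $Z\subset\X$, a number $\ell$ and a point $c\in\X$ such that
\begin{equation}\label{eq:inv}
\varphi_0(x)\ge\ell+\norm{x-c}^2/(2D^2)\qquad\text{for all }x\in\mathcal F .
\end{equation}
Write $\varphi_\theta=(1-\theta)\varphi_0+\theta\varphi_1$. A \emph{query at} $\theta\in[0,1)$ computes
\[
z_\theta\in\arg\min_Z\varphi_\theta,\qquad s=\lmo(\nabla\varphi_\theta(z_\theta)),\qquad\ell_\theta=\frac{\varphi_\theta(z_\theta)+\ip{\nabla\varphi_\theta(z_\theta)}{s-z_\theta}}{1-\theta}.
\]
It replaces $Z$ by $\operatorname{conv}(Z\cup\{s\})$. If $\ell_\theta>\ell$, it also replaces $(\ell,c)$ by $(\ell_\theta,z_\theta)$. This preserves \eqref{eq:inv}, because strong convexity gives, for $x\in\mathcal F$,
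\[
(1-\theta)\varphi_0(x)\ge\varphi_\theta(x)\ge(1-\theta)\Big(\ell_\theta+\frac{\norm{x-z_\theta}^2}{2D^2}\Big).
\]

Start from $Z=\{x_0\}$ and $\ell=-\infty$, and query at $0$. From then on, define
\[
\Phi(\theta)=\min_{z\in Z}\varphi_\theta(z)-(1-\theta)\ell,\qquad\theta\in[0,1].
\]
This function is continuous and concave, and a query can only decrease it pointwise. By \eqref{eq:inv}, $\ell\le\max_\X\varphi_0$, so $\Phi\ge-R$. By the minimax theorem, $\max\Phi=\min_Z\max\{\varphi_0-\ell,\varphi_1\}$. We stop when $\max\Phi\le1/m$. A minimizer $z$ in the last expression and the current $c$ then have the required properties.

Otherwise, let $i\ge1$ be the least integer with $\max\Phi>4/(i+1)$. Note that $i\le4m-1$. Query at the midpoint $\theta$ of the interval
\[
I=\{\Phi\ge4/(i+2)\},
\]
which has positive length. We mark the new values by a superscript $+$. Testing the point $z_\theta+\eta(s-z_\theta)$ and using $\ell^+\ge\max\{\ell,\ell_\theta\}$ gives
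\[
\Phi^+(\theta)\le(1-\eta)\Phi(\theta)+\eta^2/2\qquad\text{for all }\eta\in[0,1].
\]
If $i\le4$, take $\eta=1$, which gives $\Phi^+(\theta)\le1/2$. If $i\ge5$, then $\Phi(\theta)\le4/i$, and $\eta=4/i$ gives $\Phi^+(\theta)\le4/i-8/i^2$. In both cases
\begin{equation}\label{eq:cut}
\Phi^+(\theta)<4/(i+2).
\end{equation}

We need one consequence of concavity. Suppose that $\Phi\ge\nu$ on an interval $J$, where $\nu<4/(i+2)$. Shrink $J$ toward a maximizer of $\Phi$ by the factor $\big(\frac4{i+1}-\frac4{i+2}\big)/\big(\frac4{i+1}-\nu\big)$. The resulting interval lies in $I$, so
\begin{equation}\label{eq:shrink}
|I|\ge|J|\,\frac{\frac4{i+1}-\frac4{i+2}}{\frac4{i+1}-\nu}.
\end{equation}

We claim that each query after which we do not stop at least halves $4^{-i}|I|$. If $i^+=i$, then $I^+$ is a subinterval of $I$ that misses the midpoint, by \eqref{eq:cut}. Otherwise $i^+=i+l$ with $l\ge1$, and $\Phi\ge\Phi^+\ge4/(i+l+2)$ on $I^+$. Then \eqref{eq:shrink} gives $|I^+|\le(l+1)|I|\le2^l|I|$. The claim follows in both cases.

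Initially $4^{-i}|I|\le1/4$. On the other hand, \eqref{eq:shrink} with $J=[0,1]$ and $\nu=-R$ gives $|I|\ge4/((i+1)(i+2)(2+R))$. If we have not stopped after $t$ midpoint queries, then
\[
2^t\le4^i(i+1)(i+2)(2+R)/16\le8^i(2+R).
\]
Hence $t\le12m-3+\log_2(2+R)$. Counting the first and the last query gives the stated bound.
\end{proof}

\subsection{The Empirical Problems}\label{app:slide}

For $r\ge0$, let $\psi=(\hat\rho-r)_+^2$. Stack the maps $M^{-1/2}A_{\xi_l}$ into a single map $\mathcal A$, which has norm at most $a$. Then $\psi(x)$ is the squared distance from $\mathcal Ax$ to the $r$-neighborhood of $\prod_lM^{-1/2}\K_{\xi_l}$. So $\psi$ is convex and has a $2a^2$-Lipschitz gradient.

The routine $\textsc{Slide}(r)$ starts from $c_1=x_0$ and runs $N$ epochs, with $\alpha_j,\gamma_j,p_j,x_j$ as in Algorithm~\ref{alg:one}. In epoch $j$, it averages $B$ sfo answers at $p_j$ to obtain $d_j$. It then takes as $(\hat z_j,c_{j+1})$ the pair given by Lemma~\ref{lem:two} for
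\begin{align*}
\varphi_0(z)&=\frac{\ip{d_j}{z-c_j}+\frac{\gamma_j}2\norm{z-c_j}^2}{\gamma_jD^2},\\
\varphi_1(z)&=\frac{\psi\big((1-\alpha_j)x_{j-1}+\alpha_jz\big)-(1-\alpha_j)\psi(x_{j-1})}{2\alpha_j^2a^2D^2}.
\end{align*}
It returns $x_N$. By convexity, $\varphi_1\le0$ wherever $\psi=0$, so the lemma applies.

\begin{lemma}\label{lem:slide}
Condition on the stored constraints, and let $\hat f_r=\min\{f(x):x\in\X,\ \hat\rho(x)\le r\}$. The output of $\textsc{Slide}(r)$ satisfies
\[
\hat\rho(x_N)\le r+3\delta\qquad\text{and}\qquad\E(f(x_N)-\hat f_r)_+\le6\eps .
\]
The expected number of lmo calls is at most $12T+N\log_2(3+N^2+G_fD/\eps)$.
\end{lemma}
\begin{proof}
The inequality $\varphi_1(\hat z_j)\le1/m$ gives $W_j\psi(x_j)\le W_{j-1}\psi(x_{j-1})+4a^2D^2/m$. Hence $\psi(x_N)\le8a^2D^2/T\le9\delta^2$.

Let $x^\circ$ attain $\hat f_r$. It belongs to $\mathcal F$ in every epoch, so Lemma~\ref{lem:two} gives
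\[
\ip{d_j}{\hat z_j-x^\circ}\le\frac{\gamma_j}2\Big(\norm{c_j-x^\circ}^2-\norm{c_{j+1}-x^\circ}^2-\norm{\hat z_j-c_j}^2\Big)+\frac{\gamma_jD^2}m .
\]
Put $e_j=d_j-\nabla f(p_j)$, and use $-\ip{e_j}{\hat z_j-c_j}\le\gamma_j\norm{\hat z_j-c_j}^2/4+\norm{e_j}^2/\gamma_j$. Lemma~\ref{lem:outer}, with $\gamma\ge4L$ and $m\ge N$, then gives
\[
f(x_N)-\hat f_r\le\frac{3\gamma D^2}{2W_N}+\sum_j\frac{j^2\norm{e_j}^2}{\gamma W_N}-\sum_j\frac{j\ip{e_j}{c_j-x^\circ}}{W_N}.
\]
By \eqref{eq:par}, the first term is at most $3\eps$, and the second has mean at most $N\sigma^2/(\gamma B)\le\eps$. The third is a sum of martingale differences with second moment at most $2\sigma^2D^2/(NB)\le2\eps^2$. The total contribution to the positive part is at most $6\eps$.

Finally, $\gamma_j\ge N\eps/D^2$ and $\psi\le a^2D^2$ on $\X$. So Lemma~\ref{lem:two} applies with $R=\norm{d_j}D/(N\eps)+N^2$. Since $\E\norm{d_j}\le G_f+\sigma/\sqrt B$, we have $\E R\le G_fD/\eps+1+N^2$. Jensen's inequality gives the count.
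\end{proof}

If $\xi$ is deterministic, then $\hat\rho=\rho$ and $\hat f_0=f^\star$. This proves the last assertion of Theorem~\ref{thm:main}.

\subsection{From the Sample to the Population}

For $t>0$, let $V(t)=\min\{f(x):x\in\X,\ \rho(x)\le t\}$, and fix a minimizer $\bar x_t$. This relaxed problem has a single convex constraint, which $x^\star$ satisfies strictly. It therefore has a multiplier $\lambda_t\ge0$ with
\begin{equation}\label{eq:kkt}
f(x)+\lambda_t\rho(x)\ge V(t)+\lambda_tt\quad\text{for all }x\in\X,\qquad\lambda_t\big(\rho(\bar x_t)-t\big)=0 .
\end{equation}
Taking $x=x^\star$ gives $\lambda_tt\le f^\star-V(t)$. Also, $\lambda_t=0$ for $t>aD$.

\begin{lemma}\label{lem:cert}
Fix $t>0$. There are nonnegative random variables $r_t$ and $\nu_t$, determined by the stored constraints, such that $\E\nu_t^2\le\delta^2$, $\E(r_t^2-t^2)^2\le\delta^2t^2$, and
\begin{equation}\label{eq:cert}
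f(x)\ge V(t)+\lambda_t\Big(\frac{r_t\,(r_t-\hat\rho(x))}t-\nu_t\Big)\qquad\text{for all }x\in\X .
\end{equation}
If $\lambda_t>0$, then $r_t=\hat\rho(\bar x_t)$.
\end{lemma}
\begin{proof}
If $\lambda_t=0$, take $r_t=t$ and $\nu_t=0$. Otherwise $\rho(\bar x_t)=t$, and we set $r_t=\hat\rho(\bar x_t)$. Let $n_\xi=A_\xi\bar x_t-\operatorname{proj}_{\K_\xi}(A_\xi\bar x_t)$. The function $\rho$ is differentiable at $\bar x_t$, with gradient $\E[A_\xi^\top n_\xi]/t$. By \eqref{eq:kkt}, $\bar x_t$ minimizes $f+\lambda_t\rho$ on $\X$. First-order optimality and the convexity of $f$ give
\[
f(x)\ge V(t)-\frac{\lambda_t}t\ip{\E[A_\xi^\top n_\xi]}{x-\bar x_t}.
\]
Since $n_\xi$ is an outer normal to $\K_\xi$ at the projection of $A_\xi\bar x_t$,
\[
\ip{n_\xi}{A_\xi(x-\bar x_t)}\le\norm{n_\xi}\dist(A_\xi x,\K_\xi)-\norm{n_\xi}^2 .
\]
By Cauchy--Schwarz, the mean of the right side over the stored sample is at most $r_t\hat\rho(x)-r_t^2$. Hence \eqref{eq:cert} holds with
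\[
\nu_t=\frac Dt\,\Big\Vert\frac1M\sum_lA_{\xi_l}^\top n_{\xi_l}-\E[A_\xi^\top n_\xi]\Big\Vert .
\]
We have $\E\norm{n_\xi}^2=t^2$ and $\norm{n_\xi}\le aD$. Therefore $\E\nu_t^2\le a^2D^2/M\le\delta^2$, and $\operatorname{Var}(r_t^2)\le\E\norm{n_\xi}^4/M\le\delta^2t^2$.
\end{proof}

Let $\Gamma$ be $f(x')$ minus the minimum of $f$ on the segment $[x',x'']$.

\begin{lemma}\label{lem:gamma}
There is a random variable $\Gamma_0$ with $\Gamma_0\le\Gamma\le2\Gamma_0+\eps$ and $\E|\hat\Gamma-\Gamma_0|\le2\eps$.
\end{lemma}
\begin{proof}
Condition on $x'$ and $x''$. The function $\chi(\theta)=\ip{\nabla f(x'+\theta(x''-x'))}{x'-x''}$ is nonincreasing and $LD^2$-Lipschitz, and $\Gamma=\int_0^1\chi_+$. Put
\[
\Gamma_0=\frac1N\sum_{l=1}^N\chi(l/N)_+=\max_{0\le i\le N}\frac1N\sum_{l=1}^i\chi(l/N).
\]
Monotonicity gives $\Gamma_0\le\Gamma\le\Gamma_0+\chi(0)_+/N$. Moreover,
\[
\chi(0)_+/N\le\chi(1/N)_+/N+LD^2/N^2\le\Gamma_0+\eps .
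\]
By Doob's maximal inequality for the partial sums of the gradient errors, $\E(\hat\Gamma-\Gamma_0)^2\le4\sigma^2D^2/(NB)\le4\eps^2$.
\end{proof}

\subsection{Completion of the Proof}

Let $x$ be the output of Algorithm~\ref{alg:two}, and let $\mathcal H$ be the history of its lines 1--4. Put $H=\hat\Gamma+\eps$, so that $H\ge\eps$ and $P=H/(800\delta^2)$.

In line 5, the thinned constraints have squared feasibility gap $(M/T)\rho^2$. Hence $\G_{2\beta}=P\rho^2$ and $\G_{\beta/2}=4P\rho^2$. The averaged gradients have variance at most $\sigma^2/\lceil B/m\rceil$, and $b\lceil B/m\rceil\ge B$. By \eqref{eq:par}, Proposition~\ref{prop:gap} with $x^\circ=\bar x_t$ gives
\begin{equation}\label{eq:final}
\E\big[f(x)+P\rho(x)^2\,\big|\,\mathcal H\big]\le V(t)+4Pt^2+48P\delta^2+12\eps .
\end{equation}
Line 5 uses fresh samples, so $t>0$ may depend on $\mathcal H$.

\paragraph{Objective.} Let $\Delta=f^\star-V(\delta)$, so that $0\le\lambda_\delta\delta\le\Delta$. By Lemma~\ref{lem:slide} and convexity, $\hat\rho\le7\delta$ on $[x',x'']$. Since $r(r-\hat\rho)\ge-\hat\rho^2/4$ for every $r$, inequality \eqref{eq:cert} at $t=\delta$ gives
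\[
\Gamma\le f(x')-f^\star+\Delta+\lambda_\delta\big(49\delta/4+\nu_\delta\big).
\]
We have $\hat f_0\le f^\star$, so Lemma~\ref{lem:slide} gives $\E\Gamma\le6\eps+15\Delta$. Lemma~\ref{lem:gamma} then gives $\E H\le9\eps+15\Delta$. Taking $t=\delta$ in \eqref{eq:final},
\[
\E f(x)-f^\star\le-\Delta+\tfrac{52}{800}(9\eps+15\Delta)+12\eps\le13\eps .
\]

\paragraph{Feasibility.} Call $t\ge24\delta$ \emph{good} if $\nu_t\le t/16$ and $t/2\le r_t\le2t$. The second condition holds when $|r_t^2-t^2|\le3t^2/4$. By Lemma~\ref{lem:cert} and Chebyshev's inequality, $t$ fails to be good with probability at most $258\delta^2/t^2$. Let $t_*$ be the first good term of the sequence $t_l=24\delta\,2^l$, $l\ge0$. It exists because every $t>aD$ in the sequence is good. Moreover,
\[
\E t_*\le t_0+\sum_{l\ge0}t_{l+1}\frac{258\delta^2}{t_l^2}=67\delta .
\]

Let $t=t_*$, and suppose first that $\lambda_t>0$. Since $\hat\rho(x')\le3\delta\le t/8$, inequality \eqref{eq:cert} gives
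\[
f(x')-V(t)\ge\lambda_t\Big(\frac{3t}{16}-\frac t{16}\Big)=\frac{\lambda_tt}8 .
\]
Consider the point $z=(1-\theta)x'+\theta\bar x_t$ with $\theta=\delta/(2t)$. It satisfies $\hat\rho(z)\le3\delta+\theta r_t\le4\delta$ and $f(z)\le f(x')-\lambda_t\delta/16$. Together with Lemma~\ref{lem:gamma}, this yields
\[
\frac{\lambda_t\delta}{16}\le f(x')-\hat f_{4\delta}\le\Gamma+\big(f(x'')-\hat f_{4\delta}\big)_+\le2H+Y,
\]
where
\[
Y=2|\hat\Gamma-\Gamma_0|+\big(f(x'')-\hat f_{4\delta}\big)_+,\qquad\E Y\le10\eps .
\]
Since $H\ge\eps$, we conclude that
\[
\lambda_t/P\le12800\,\delta\,(2+Y/\eps).
\]
This also holds trivially when $\lambda_t=0$.

Put $U^2=\E[\rho(x)^2\mid\mathcal H]$. By \eqref{eq:kkt}, $f(x)\ge V(t)-\lambda_t\rho(x)$. Insert this into \eqref{eq:final} and use $\eps\le H=800P\delta^2$. We get
\[
U^2\le(\lambda_t/P)\,U+4t^2+9648\,\delta^2,\qquad\text{so}\qquad U\le\lambda_t/P+2t+99\delta .
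\]
Taking expectations with $t=t_*$ gives $\E\rho(x)\le\E U\le C\delta$, with $C=2\cdot10^5$.

\paragraph{Oracle calls.} Lines 3, 4 and 5 make at most $2NB$, $NB$ and $2NB$ sfo calls, and $NB\le N+\sigma^2D^2/\eps^2$. Line 2 draws $M$ constraints, and line 5 draws $M$ in expectation. By Lemma~\ref{lem:slide}, the expected number of lmo calls is at most
\[
25T+2N\log_2(3+N^2+G_fD/\eps)=\Oh\big(N^2+M+\log^2(2+G_fD/\eps)\big).
\]
Here we used $T\le N^2+N+M$ and $2N\lambda\le N^2+\lambda^2$ for $\lambda=\log_2(2+G_fD/\eps)$.\hfill$\square$

\section{Proof of Theorem~\ref{thm:lower}}

(a) Let $\X$ be the standard simplex in $\R^{4k+2}$, scaled by $D/\sqrt2$, and let $\bar x$ be its center. Let $x_0$ be a vertex, and let the lmo return vertices. With probability at least $1/2$, the method makes at most $2k$ calls. Its output then has at most $2k+1$ nonzero coordinates, so
\[
\norm{x-\bar x}^2\ge\frac{D^2}2\Big(\frac1{2k+1}-\frac1{4k+2}\Big)\ge\frac{D^2}{12k}.
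\]
For the first bound, take $f=\frac L2\norm{\cdot-\bar x}^2$ with a vacuous constraint. For the second, take $f=0$, $A=aI$ and $\K=\{a\bar x\}$.

(b) Let $\X=[-D/2,D/2]$ and $f=0$, and consider two instances indexed by a sign. With probability $1/(16k)$, the sampled constraint is $ax=\pm aD/2$. Otherwise it is vacuous. The two feasibility gaps satisfy $\rho_+(x)+\rho_-(x)=aD/(4\sqrt k)$ on $\X$.

Consider the event that the method draws at most $4k$ samples and all of them are vacuous. By Markov's inequality and a union bound, it has probability at least $1-\frac14-\frac14=\frac12$. Its probability, and the law of the output on it, do not depend on the sign. So the expected gaps on the two instances sum to at least $aD/(8\sqrt k)$, and one of them is at least $aD/(16\sqrt k)$.\hfill$\square$

\end{document}
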